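\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\title{Flow Lines and Homology of the Elliptic Yang--Mills Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15, 53C07, 57R58, 35J60}

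\begin{document}

\begin{abstract}
Janner and Swoboda used an elliptic gradient flow to define a Morse homology with $\Z_2$ coefficients for connections over a closed surface, assuming that all critical points below a given level are irreducible. They conjectured that it agrees with the homology of the parabolic Yang--Mills flow. We show that the unperturbed elliptic and parabolic flows have homeomorphic moduli spaces of connecting flow lines, for every compact structure group, bundle and metric. We extend elliptic Yang--Mills homology to all levels and coefficients, reducible connections included, and identify it with the homology of the Yang--Mills sublevel sets, also equivariantly. Finally, we determine the original chain complex for small perturbations and confirm the conjecture for it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and $\A$ the space of connections on a principal $G$-bundle $P$ over a closed surface $\Sigma$. The Morse theory of the Yang--Mills functional $\YM(A)=\frac12\|F_A\|^2$ on $\A$ goes back to Atiyah and Bott \cite{AB}. Its analytic side concerns the heat flow
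\begin{equation}\label{eq:par}
\partial_sA+d_A^*F_A=0,
\end{equation}
whose convergence was established by Daskalopoulos \cite{Das} and R\r{a}de \cite{Rade}. Swoboda \cite{Swo} built a Morse--Bott complex from perturbed flow lines, and Wilkin \cite{Wil} gave a holomorphic criterion for two critical points to be joined by an unperturbed one.

Janner and Swoboda \cite{JS} proposed to replace $\YM$ by the functional
\[
\J(A,\omega)=\langle *F_A,\omega\rangle-\tfrac12\|\omega\|^2
\]
on $X=\A\times\Omega^0(\Sigma,\ad(P))$. Its critical points are the pairs $(A,*F_A)$ with $A$ Yang--Mills, but its negative gradient flow
\begin{equation}\label{eq:ell}
\partial_sA=*d_A\omega,\qquad\partial_s\omega=\omega-*F_A
\end{equation}
is elliptic modulo gauge. Their main result is the construction of a homology $HYM^a_*$ with $\Z_2$ coefficients which counts perturbed solutions of \eqref{eq:ell} below a level $a$. It requires all critical points below that level to be irreducible. The groups are not computed in \cite{JS}. They are conjectured to agree with their parabolic counterparts, and independence of the perturbation and of the metric, as well as integer coefficients, are left open (cf.~\cite[\S\S7--8]{JS}). We know of no later progress on these questions.

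In this article we remove the irreducibility assumption and compute the homology. We first show that, although the Cauchy problem for \eqref{eq:ell} is ill posed, every connection is the initial value $A(0)$ of exactly one solution of finite energy on $[0,\infty)$ (Theorem \ref{thm:dirichlet}). Thus \eqref{eq:ell} defines a semiflow on $\A$. From this we deduce that the two theories agree already at the level of flow lines. For any two gauge classes $x^\pm$ of Yang--Mills connections, the moduli spaces of solutions of \eqref{eq:par} and of \eqref{eq:ell} from $x^-$ to $x^+$ are homeomorphic (Theorem \ref{thm:moduli}). No transversality, irreducibility or adiabatic limit is involved.

We then define elliptic Yang--Mills homology, for all $G$, $P$, $a$ and every coefficient ring $R$, as the \v{C}ech homology of the compact space of all flow lines below level $a$ modulo the based gauge group $\G_0$. Theorem \ref{thm:homology} gives a canonical isomorphism
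\[
\mathbf{HYM}^a_*(R)\cong H_*\big(\{\YM<a\}/\G_0;R\big),
\]
together with its equivariant version and the same statement for \eqref{eq:par}.

Theorem \ref{thm:complex} relates this to the chain complex of \cite{JS}, for small perturbations. If some Yang--Mills connection below level $a$ is reducible, as every nonflat one is, then no small perturbation satisfies the hypotheses of \cite{JS}. Otherwise the complex is a Morse complex of the moduli space of flat connections, provided the gauge group is chosen so that this space is a manifold. This confirms the conjecture. We make no claims about large perturbations, or about the proposals of \cite{JS} for base manifolds of dimension at least three.

Our proofs do not use the hybrid moduli spaces suggested in \cite{JS}. They rest on the observation that \eqref{eq:ell} describes circle-invariant instantons on the product of $\Sigma$ with a hyperbolic cusp. This makes available Donaldson's maximum principle for Hermitian metrics \cite{Don85} and his solution of the Dirichlet problem \cite{Don92}. Such methods have been applied to monopoles by Jarvis \cite{Jar} and by Charbonneau and Hurtubise \cite{CH}, and Theorem \ref{thm:dirichlet} is analogous to the elliptic regularization of convex gradient flows (cf.~\cite{MiS}). The idea of comparing two flows by starting them at ever earlier times is the scattering construction, which Wilkin \cite{Wil} used to compare the heat flow with its linearization. The cohomology of spaces of bounded trajectories was used by Floer \cite{Flo} and Hofer \cite{Hof}, and the principle that an attractor has the shape of its basin is taken from Kapitanski and Rodnianski \cite{KR}. The second part of Theorem \ref{thm:complex} is an analogue of Po\'zniak's theorem \cite{Poz}, which we prove with a slow manifold in the sense of Fenichel \cite{Fen}.

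In \S\ref{sec:equations} we write both flows in a common form and state the comparison principle. Compactness and convergence are treated in \S\ref{sec:compactness}. The four theorems are proved in \S\S\ref{sec:dirichlet}--\ref{sec:complex}. The appendices contain the proof of the comparison principle and an invariant manifold lemma.

\section{Elliptic and parabolic flow equations}\label{sec:equations}

Let $\Sigma$ be closed, connected and oriented, with a Riemannian metric. Fix an invariant inner product on $\mathfrak g$ and an embedding $G\subseteq U(N)$. Put $E=P\times_G\C^N$, $G^c=G\exp(i\mathfrak g)$ and $\Omega^k=\Omega^k(\Sigma,\ad(P))$. The gauge group $\G$ is contained in the group $\G^c$ of sections of $P\times_GG^c$, which acts on $\A$ by $\bar\partial_{g\cdot A}=g\circ\bar\partial_A\circ g^{-1}$. Unless stated otherwise, all objects are smooth and convergence is in $C^\infty$ on compact sets. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$ and $\|\cdot\|_\infty$ for the supremum over $\Sigma$ of the operator norm on $E$. Laplacians are nonnegative, and a dot denotes $\partial_s$. Note that
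\begin{equation}\label{eq:J}
\J(A,\omega)=\YM(A)-\tfrac12\|\omega-*F_A\|^2,\qquad\nabla\J=(-*d_A\omega,\;*F_A-\omega).
\end{equation}

\subsection{Flow lines}

A path $u=(A,\omega)\colon I\to X$ is called \textbf{admissible} if $\dot A=*d_A\omega$. For $\eps\in\{0,1\}$ put
\[
R_\eps(u)=\eps\dot\omega-\omega+*F_A,\qquad L_\eps=-\eps\partial_s^2+\partial_s+\Delta_\Sigma .
\]
An \textbf{$\eps$-flow line} is an admissible path with $R_\eps(u)=0$. For $\eps=1$ this is \eqref{eq:ell}. For $\eps=0$ it is \eqref{eq:par}, with $\omega=*F_A$. In both cases $\partial_s\J(u)=-\|\nabla\J(u)\|^2$, and we say that $u$ has \textbf{finite energy} if $\J(u)$ is bounded. Along an admissible path $\partial_s{*F_A}=-\Delta_A\omega$. Hence $\eps$-flow lines satisfy
\begin{equation}\label{eq:omega}
\eps\ddot\omega-\dot\omega-\Delta_A\omega=0,\qquad\tfrac12L_\eps|\omega|^2=-|d_A\omega|^2-\eps|\dot\omega|^2 .
\end{equation}
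We shall use the following known facts.
\begin{itemize}
\item[(a)] For every $A_0\in\A$, equation \eqref{eq:par} has a unique solution on $[0,\infty)$ with $A(0)=A_0$, and it depends continuously on $A_0$ \cite{Don85,Rade}. A bound for $|F_A|$ on a time interval implies interior bounds for all covariant derivatives of $F_A$ \cite[\S2]{Wei}.
\item[(b)] Every Yang--Mills connection $B$ has a neighbourhood on which $|\YM(A)-\YM(B)|^\theta\le C\|d_A^*F_A\|$ for some $\theta\in[\frac12,1)$ \cite[Proposition 7.2]{Rade}.
\item[(c)] On a holomorphic vector bundle over a compact connected K\"ahler manifold with nonempty boundary, every smooth Hermitian metric over the boundary has a unique smooth extension whose Chern connection satisfies $\Lambda F=0$ \cite[Theorem 1]{Don92}.
\end{itemize}

\subsection{Intertwiners}

In a holomorphic coordinate $x+iy$, admissibility reads $\dot A_x+i\dot A_y=i(\nabla_x+i\nabla_y)\omega$. In other words, $\partial_s+i\omega$ commutes with $\bar\partial_A$. Fix $s_0\in I$ and define $g_u\colon I\to\G^c$ by
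\[
\dot g_u=-i\omega g_u,\qquad g_u(s_0)=1 .
\]
Then $u$ is admissible if and only if $A(s)=g_u(s)\cdot A(s_0)$ for all $s$.

An \textbf{intertwiner} from an admissible path $u_1$ to an admissible path $u_2$ is a map $g\colon I\to\G^c$ with
\begin{equation}\label{eq:intertwiner}
g\cdot A_1=A_2,\qquad\dot g=g\,i\omega_1-i\omega_2\,g .
\end{equation}
Intertwiners can be composed and inverted. Every $g_0\in\G^c$ with $g_0\cdot A_1(s_0)=A_2(s_0)$ extends to the intertwiner $g_{u_2}g_0g_{u_1}^{-1}$. We measure the size of $g\in\G^c$ by
\[
\ell(g)=\max_\Sigma\frac12\log\frac{|g|^2+|g^{-1}|^2}{2N}\ge0,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. This number is invariant under multiplication by $\G$ on either side, and $\ell(g_n)\to0$ if and only if $g_n^*g_n\to1$ uniformly. An intertwiner with $\ell(g)\equiv0$ is a constant element of $\G$, because $\dot gg^{-1}$ is then skew-Hermitian and, by \eqref{eq:intertwiner}, also Hermitian.

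\begin{lem}\label{lem:limitint}
Let $g_n$ be intertwiners between two convergent sequences of admissible paths, with $\ell(g_n(s_0))$ bounded. Then a subsequence converges to an intertwiner between the limits.
\end{lem}

\begin{proof}
The sections $g_n(s_0)^{\pm1}$ are uniformly bounded and lie in the kernels of convergent sequences of Cauchy--Riemann operators. By elliptic estimates a subsequence converges in $C^\infty(\Sigma)$. Now use the ordinary differential equation in \eqref{eq:intertwiner}.
\end{proof}

The next result is proved in Appendix \ref{app:ineq}.

\begin{prop}[Comparison principle]\label{prop:comparison}
Let $g$ be an intertwiner from $u_1$ to $u_2$ on $I$. Put $\sigma=(g,g^{-1})$ and $m=\|R_\eps(u_1)\|_\infty+\|R_\eps(u_2)\|_\infty$.
\begin{itemize}
\item[(i)] If $\nabla$ is the covariant derivative on $\Sigma$ induced by $A_1$ and $A_2$, then
\begin{equation}\label{eq:sigma}
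\tfrac12L_\eps|\sigma|^2\le m|\sigma|^2-2\eps|\dot\sigma|^2-|\nabla\sigma|^2 .
\end{equation}
\item[(ii)] Suppose that $I$ is compact, or that $I=[s_0,\infty)$ and $\omega_1,\omega_2$ are uniformly bounded. Let $b\in C^{1+\eps}(I)$ satisfy $b\ge0$ and $L_\eps b\ge m$. If $\ell(g)\le b$ on $\partial I$, then $\ell(g)\le b$ on $I$.
\end{itemize}
\end{prop}

\subsection{Instantons}\label{subsec:inst}

Put $r=e^s$ and equip $I\times S^1$ with the holomorphic coordinate $r+it$ and the metric $r^{-2}(dr^2+dt^2)$. Then $Z_I=\Sigma\times I\times S^1$ is a K\"ahler surface. A path $u$ defines the $S^1$-invariant connection $\mathbb A=A+r^{-1}\omega\,dt$ on $Z_I$, with curvature
\begin{equation}\label{eq:curv}
F_{\mathbb A}=F_A+ds\wedge\dot A+d_A\omega\wedge r^{-1}dt+(\dot\omega-\omega)\,ds\wedge r^{-1}dt .
\end{equation}
Its Cauchy--Riemann operator has the components $\bar\partial_A$ and $r^{-1}(\partial_s+i\omega)+i\partial_t$. So $F_{\mathbb A}^{0,2}=0$ if and only if $u$ is admissible. Since $ds$ and $r^{-1}dt$ are orthonormal, $\Lambda F_{\mathbb A}=R_1(u)$. Therefore $u$ solves \eqref{eq:ell} if and only if $\mathbb A$ is anti-self-dual.

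\section{Compactness and convergence}\label{sec:compactness}

\begin{lem}\label{lem:action}
An $\eps$-flow line of finite energy on $[s_0,\infty)$ satisfies
\[
\tfrac12\|\omega(s)\|^2\le\J(u(s))\le\YM(A(s)).
\]
Conversely, an $\eps$-flow line on $[s_0,\infty)$ has finite energy if $\int_s^{s+1}\|\omega\|^2$ is bounded in $s$.
\end{lem}

\begin{proof}
Only $\eps=1$ needs a proof, and the second inequality is \eqref{eq:J}. The function $w=\frac12\|\omega\|^2$ satisfies $w-\dot w=\J(u)$ by \eqref{eq:ell}. If the energy is finite, then $\|\dot\omega\|\in L^2$, so $w=O(s)$. Hence $w(s)=\int_s^\infty e^{s-t}\J(u(t))\,dt\le\J(u(s))$. If the energy is infinite, then eventually $\dot w\ge-\J(u)\ge1$, so $w\to\infty$.
\end{proof}

The following proposition is a variant of the compactness results in \cite{JS,Swo}.

\begin{prop}\label{prop:compact}
Let $I$ be an open interval and $u_n$ a sequence of $\eps$-flow lines. Suppose that, for each compact $J\subset I$, almost all $u_n$ are defined on $J$ and $\int_J\|\omega_n\|^2$ is bounded. Then there are $k_n\in\G$ such that a subsequence of $k_n\cdot u_n$ converges on $I$.
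\end{prop}

\begin{proof}
All bounds below are local in $I$ and uniform in $n$. By \eqref{eq:omega} and the mean value inequality, $|\omega_n|$ is bounded. We claim that all covariant derivatives of $F_{A_n}$, $\dot A_n$ and $\omega_n$, in space and time, are bounded. For $\eps=0$ this follows from (a) and \eqref{eq:omega}.

For $\eps=1$, integrate \eqref{eq:omega} against a cutoff function. This bounds $d_{A_n}\omega_n$ and $\dot\omega_n$, and hence $F_{\mathbb A_n}$, in $L^2$. A small ball of radius $\varrho$ in $Z_I$ has at least $c/\varrho$ disjoint translates under $S^1$, so its energy is $O(\varrho)$. The small energy regularity theorem for instantons \cite[Theorems 2.3.7 and 2.3.8]{DK} now bounds all covariant derivatives of $F_{\mathbb A_n}$. The claim follows from \eqref{eq:curv}.

Fix $s_0\in I$. By Uhlenbeck's theorem (cf.~\cite{Weh}) there are $k_n\in\G$ such that a subsequence of $k_n\cdot A_n(s_0)$ is bounded in $C^\infty(\Sigma)$. A $C^{j-1}$ bound for a connection converts covariant $C^j$ bounds into ordinary ones. Integrating $\dot A_n$ and using induction on $j$, we therefore bound $k_n\cdot u_n$ in every $C^j$ norm.
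\end{proof}

By the last two results, the flow lines of finite energy on $(s_0,\infty)$ with $\J\le a$ form a compact set modulo $\G$. Applying this to time shifts, we see that $\|\omega\|_\infty$ is bounded on $[s_1,\infty)$ for each such flow line and each $s_1>s_0$.

\begin{lem}\label{lem:rigid}
Let $s_0\ge-\infty$, and let $g$ be an intertwiner between two $\eps$-flow lines of finite energy on $(s_0,\infty)$, with the same $\eps$. If $\ell(g(s))\to0$ as $s\to s_0$, then $g$ is a constant element of $\G$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:comparison} (ii) with constant $b$, the function $\ell(g)$ is nonincreasing. So it vanishes identically.
\end{proof}

We write $\|\cdot\|_{C^j_A}$ for the $C^j(\Sigma)$ norm formed with $\nabla_{A(s)}$.

\begin{prop}[Finite length]\label{prop:length}
Let $a>0$. Then $\YM$ has finitely many critical values in $[0,a]$. There are $\kappa>0$ and constants $C_j$ such that every $\eps$-flow line of finite energy on $(s_1-2,\infty)$ with $\J\le a$ satisfies, for all $s_2>s_1$,
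\begin{equation}\label{eq:length}
\int_{s_1}^{s_2}\|\dot u\|_{C^j_A}\,ds\le C_j\big(\J(u(s_1-1))-\J(u(s_2+1))\big)^\kappa .
\end{equation}
In particular, a flow line of finite energy on $[s_0,\infty)$ or on $\R$ converges in $C^\infty(\Sigma)$ to a critical point at each infinite end.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of values $u(0)$ of flow lines of finite energy on $(-1,\infty)$ with $\J\le a$. It is compact modulo $\G$ and contains the critical points with $\J\le a$. Put $\eta=\omega-*F_A$. On $\mathcal K$ we have, for every $k\ge1$,
\[
\|d_A^*F_A\|\le\|d_A\omega\|+\|\eta\|^{1-1/k}\|\Delta_A^{k/2}\eta\|^{1/k}\le C\|\nabla\J\|^{1-1/k}.
\]
Choose $k$ with $1-1/k>\theta$. Then (b) and \eqref{eq:J} show that a critical point with value $c$ has a neighbourhood in $\mathcal K$ on which $|\J-c|\le C\|\nabla\J\|^q$ for some $q>1$. Modulo $\G$, finitely many such neighbourhoods cover the critical set, and on their complement $\|\nabla\J\|$ is bounded away from zero. Hence the set $\mathcal C$, consisting of $0$ and the critical values in $[0,a]$, is finite, and
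\[
\dist(\J,\mathcal C)^{1-\kappa}\le C\|\nabla\J\|\quad\text{on }\mathcal K
\]
for some $\kappa\in(0,1)$. Write $c_1=\J(u(s_1-1))$ and $c_2=\J(u(s_2+1))$. From $\partial_s\J=-\|\nabla\J\|^2$ we get
\begin{equation}\label{eq:L1}
\int_{s_1-1}^{s_2+1}\|\nabla\J(u)\|\,ds\le C\int_{c_2}^{c_1}\dist(c,\mathcal C)^{\kappa-1}\,dc\le C(c_1-c_2)^\kappa .
\end{equation}

For $\eps=1$ let $\mathbf d=d_A+ds\wedge\partial_s$ on $\R\times\Sigma$. By \eqref{eq:ell} and \eqref{eq:omega}, the form $\beta=\mathbf d\omega=d_A\omega+\dot\omega\,ds$ satisfies
\[
\mathbf d\beta=[-*\dot\omega+ds\wedge*d_A\omega,\,\omega],\qquad\mathbf d^*\beta=-\dot\omega .
\]
For $\eps=0$ the form $\beta=d_A\omega$ satisfies $d_A\beta=0$ and $\dot\beta+\Delta_A\beta=[*\beta,\omega]$, and $\dot\omega=-d_A^*\beta$. In either case $\|\beta\|=\|\nabla\J(u)\|$, and $\beta$ solves a homogeneous linear elliptic or parabolic system. By compactness, its coefficients on $[s-1,s+1]$ are uniformly bounded in every $C^j$ norm in a suitable gauge, for $s\ge s_1$. Interior estimates give
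\[
\|\dot u(s)\|_{C^j_A}\le C_j\int_{s-1}^{s+1}\|\nabla\J(u)\| .
\]
Together with \eqref{eq:L1} this proves \eqref{eq:length}. Convergence in $C^j$ follows by induction on $j$, as in the proof of Proposition \ref{prop:compact}.
\end{proof}

The last lemma of this section amounts to the known uniqueness of Yang--Mills connections in a complex gauge orbit (cf.~\cite{AB} and \cite[Theorem A]{Tra}).

\begin{lem}\label{lem:limits}
Let $g$ be an intertwiner between two flow lines of finite energy on $[s_0,\infty)$, each of either type. If $\ell(g)$ is bounded, then their limits at $+\infty$ are gauge equivalent.
\end{lem}

\begin{proof}
Lemma \ref{lem:limitint}, applied to time shifts, gives an intertwiner $g'$ with bounded $\ell(g')$ between the two constant limit paths. These are $0$-flow lines. Integrating \eqref{eq:sigma} with $\eps=0$ and $m=0$ shows that $\|\nabla g'(s_n)\|\to0$ for some sequence $s_n$. A subsequence of $g'(s_n)$ converges to a parallel element $g_\infty\in\G^c$. Then $g_\infty(g_\infty^*g_\infty)^{-1/2}\in\G$ is parallel as well, so it maps one limit to the other.
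\end{proof}

\section{Dirichlet problem}\label{sec:dirichlet}

\begin{thm}\label{thm:dirichlet}
For every $A_0\in\A$ there is a unique solution $u=(A,\omega)$ of \eqref{eq:ell} on $[0,\infty)$ with finite energy and $A(0)=A_0$. It depends continuously on $A_0$. Its limit at $+\infty$ is gauge equivalent to the limit of the parabolic flow line starting at $A_0$.
\end{thm}

\begin{proof}
We normalize $g_u(0)=1$. Uniqueness follows from Lemma \ref{lem:rigid}, applied to the intertwiner $g_{u_2}g_{u_1}^{-1}$. The remaining assertions take four steps.

\setcounter{step}{0}
\begin{step}
Let $T>0$ and let $H_T\in\G^c$ be positive Hermitian. Then there is a solution $u$ of \eqref{eq:ell} on $[0,T]$ with $A(0)=A_0$ and $g_u(T)^*g_u(T)=H_T$. It is unique and depends continuously on $(A_0,H_T)$.
\end{step}

Pull back $(E,\bar\partial_{A_0})$ to $Z_{[0,T]}$. Let $H$ be the metric given by (c) with boundary values $1$ and $H_T$. By uniqueness it is independent of $t$. Write $H=e^{2i\xi}$ with $\xi$ skew-Hermitian.

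We check that $\xi$ takes values in $\ad(P)$. Choose a real orthogonal representation of $U(N)$ containing a vector $\tau$ with stabilizer $G$ (cf.~\cite[III.4]{BtD}). Then $\tau$ defines a holomorphic section of the bundle associated with the complexified representation. The metric induced by $H$ has $\Lambda F=0$, so $|\tau|_H^2=|e^{i\xi}\tau|^2$ is subharmonic. On the boundary it equals $|\tau|^2$, since $G^c$ fixes $\tau$. As $\tau$ is real, we obtain
\[
|\tau|^2\ge|e^{i\xi}\tau|^2=\langle\cosh(2i\xi)\tau,\tau\rangle\ge|\tau|^2+2|\xi\tau|^2 .
\]
Thus $\xi\tau=0$, as required.

Define $g\colon[0,T]\to\G^c$ by $\dot g=\frac12gH^{-1}\dot H$ and $g(0)=1$. Then $g^*g=H$, because both sides solve the same linear ordinary differential equation. Hence $i\omega\coloneqq-\dot gg^{-1}=-\frac12(g^*)^{-1}\dot Hg^{-1}$ is Hermitian, so $\omega(s)\in\Omega^0$. The path $u=(g\cdot A_0,\omega)$ is admissible with $g_u=g$. Moreover, $g$ is a holomorphic isometry which carries the Chern connection of $H$ to the connection $\mathbb A$ of \S\ref{subsec:inst}. So $R_1(u)=\Lambda F_{\mathbb A}=0$.

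Uniqueness follows from Proposition \ref{prop:comparison} (ii) with $b=0$. The linearization of $H\mapsto i\Lambda F_H$ at a solution is conjugate to a multiple of the covariant Laplacian, which is invertible under Dirichlet conditions. The implicit function theorem in $C^{j,1/2}$, for each $j\ge2$, and the uniqueness in (c) show that $H$ depends continuously on $(A_0,H_T)$. The same then holds for $u$.

\begin{step}
Let $v=(B,*F_B)$ be the parabolic flow line with $B(0)=A_0$. There are a solution $u'$ of \eqref{eq:ell} on $(0,\infty)$ with $\J(u')\ge0$ and an intertwiner $g'$ from $v$ to $u'$ such that $\ell(g')$ is bounded and tends to $0$ as $s\to0$.
\end{step}

The function $m=\|R_1(v)\|_\infty=\|\partial_s{*F_B}\|_\infty$ is integrable on $[0,\infty)$ by Proposition \ref{prop:length}. Put
\begin{equation}\label{eq:barrier}
b(s)=\int\min(1,e^{s-t})\,m(t)\,dt .
\end{equation}
Then $b$ is bounded, $\dot b(s)=\int_s^\infty e^{s-t}m(t)\,dt\ge0$, and $L_1b=m$.

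Let $u_T$ be the solution from Step 1 with $H_T=g_v(T)^*g_v(T)$. The intertwiner $g_T=g_{u_T}g_v^{-1}$ from $v$ to $u_T$ is unitary at $s=0$ and at $s=T$. By Proposition \ref{prop:comparison} (ii),
\[
\ell(g_T(s))\le b(s)-b(0)\qquad(0\le s\le T).
\]
Integrating \eqref{eq:sigma} against a function $\chi(s)\ge0$ with support in $(0,T)$ now gives
\[
\int\chi\|\dot g_T\|^2\le C\int\big(|\ddot\chi|+|\dot\chi|+m\chi\big),
\]
with $C$ independent of $T$ and $\chi$. By \eqref{eq:intertwiner}, $|\omega_T|\le C(|\dot g_T|+|F_B|)$. Hence $\int_J\|\omega_T\|^2$ is bounded for each compact $J\subset(0,\infty)$ and large $T$, with a uniform bound for the intervals $J=[s,s+1]$, $s\ge1$. Proposition \ref{prop:compact} and Lemma \ref{lem:limitint} give a limit $(u',g')$ along a sequence $T\to\infty$, and $\J(u')\ge0$ by Lemma \ref{lem:action}.

\begin{step}
The solution $u$ exists and has the asserted limit.
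\end{step}

By Step 1 there is a solution $u$ on $[0,1]$ with $A(0)=A_0$ such that the intertwiner $k=g'g_vg_u^{-1}$ from $u$ to $u'$ is unitary at $s=1$. Also $\ell(k(s))\to0$ as $s\to0$. Apply Proposition \ref{prop:comparison} (ii) on $[s,1]$ with constant $b$ and let $s\to0$. It follows that $k$ is a constant element of $\G$. So $k^{-1}\cdot u'$ extends $u$ to a solution of finite energy on $[0,\infty)$. Lemma \ref{lem:limits} identifies its limit.

\begin{step}
The solution depends continuously on $A_0$.
\end{step}

Let $A_n\to A_0$, and let $u_n$ be the corresponding solutions. Then $g_{u_n}$ is an intertwiner from the constant admissible path $(A_n,0)$ to $u_n$. With $c=\sup_n\|F_{A_n}\|_\infty$, Proposition \ref{prop:comparison} (ii) gives $\ell(g_{u_n}(s))\le cs$. Moreover $\J(u_n)\le\YM(A_n)$.

Every subsequence therefore has a further subsequence along which $k_n\cdot u_n\to u'$ and $k_ng_{u_n}\to g'$ on $(0,\infty)$, for suitable $k_n\in\G$. Here $u'$ has finite energy and $g'$ is an intertwiner from $(A_0,0)$ to $u'$ with $\ell(g'(s))\le cs$. By Lemma \ref{lem:rigid}, $g'g_u^{-1}$ is unitary. Consequently $g_{u_n}(T)^*g_{u_n}(T)\to g_u(T)^*g_u(T)$ for each $T>0$. By Step 1, $u_n\to u$ on $[0,T]$.
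\end{proof}

For $\eps\in\{0,1\}$ we thus have a continuous $\G$-equivariant semiflow $\varphi^\eps_s(A_0)=A(s)$ on $\A$. The two semiflows have the same limits modulo $\G$.

\section{Moduli spaces of flow lines}\label{sec:moduli}

Let $\T_\eps$ be the space of $\eps$-flow lines of finite energy on $\R$, and let $\T_\eps(c)$ be the subspace on which $\J(u(-\infty))=c$. For gauge classes $x^\pm$ of critical points, the \textbf{moduli space} of connecting flow lines is
\[
\mathcal M_\eps(x^-,x^+)=\{u\in\T_\eps\mid u(\pm\infty)\in x^\pm\}/\G .
\]
We call $u\in\T_0$ and $v\in\T_1$ \textbf{partners} if there is an intertwiner $g$ between them such that $g(0)$ is positive Hermitian and $\ell(g(s))\to0$ as $s\to-\infty$. These conditions are preserved when $g$ is inverted.

\begin{thm}\label{thm:moduli}
Every element of $\T_0$ and every element of $\T_1$ has exactly one partner. This defines a $\G$-equivariant homeomorphism $\T_0(c)\to\T_1(c)$ for each $c$. For all $x^\pm$ it induces a homeomorphism
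\[
\mathcal M_0(x^-,x^+)\cong\mathcal M_1(x^-,x^+)
\]
which commutes with time shifts.
\end{thm}

\begin{proof}
We treat both directions at once. Fix $\eps\in\{0,1\}$ and $u=(A,\omega)\in\T_{1-\eps}(c)$.

\setcounter{step}{0}
\begin{step}
There is at most one partner $v\in\T_\eps$.
\end{step}

If $(v,g)$ and $(v',g')$ are two, then $g'g^{-1}$ is a constant $k\in\G$ by Lemma \ref{lem:rigid}. Uniqueness of the polar decomposition of $g'(0)$ gives $k=1$.

\begin{step}
There is a partner $v$, and its limits are gauge equivalent to those of $u$. With constants depending only on $c$, the intertwiner satisfies
\begin{equation}\label{eq:tail}
\ell(g(s))\le C\big(c-\J(u(\tfrac s2+1))\big)^\kappa+Ce^{s/2}\qquad(s\le0).
\end{equation}
\end{step}

Since $R_1-R_0=\dot\omega$, we have $m\coloneqq\|R_\eps(u)\|_\infty=\|\dot\omega\|_\infty$. This function is integrable on $\R$ by Proposition \ref{prop:length}. Define $b$ by \eqref{eq:barrier}, now integrating over $\R$.

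By (a) or Theorem \ref{thm:dirichlet} there is an $\eps$-flow line $v_T$ of finite energy on $[-T,\infty)$ with initial connection $A(-T)$. Let $g_T$ be the intertwiner from $u$ to $v_T$ with $g_T(-T)=1$. Proposition \ref{prop:comparison} (ii) gives $\ell(g_T)\le b$. (For $\eps=0$ use the barrier $\int_{-\infty}^sm\le b(s)$.) Furthermore $\J(v_T)\le\YM(A(-T))$, and the right-hand side tends to $c$. By Proposition \ref{prop:compact} and Lemma \ref{lem:limitint} we obtain in the limit $v\in\T_\eps$ and an intertwiner $g$ from $u$ to $v$ with $\ell(g)\le b$. Acting on $(v,g)$ by an element of $\G$, we make $g(0)$ positive Hermitian.

For $s\le0$ we have $b(s)\le\int_{-\infty}^{s/2}m+e^{s/2}\int_\R m$. So \eqref{eq:tail} follows from \eqref{eq:length}, and $v$ is a partner. By Lemma \ref{lem:limitint}, $g(s)$ subconverges as $s\to-\infty$ to an element of $\G$ which maps $u(-\infty)$ to $v(-\infty)$. At $+\infty$ we apply Lemma \ref{lem:limits}.

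\begin{step}
The partner depends continuously on $u\in\T_{1-\eps}(c)$.
\end{step}

Let $u_n\to u$ in $\T_{1-\eps}(c)$, with partners $v_n$ and intertwiners $g_n$. Since $\J(v_n)\le c$, every subsequence has a further subsequence along which $k_n\cdot v_n$ and $k_ng_n$ converge, for suitable $k_n\in\G$. As $k_n$ is the unitary factor of $k_ng_n(0)$, it converges too. So $(v_n,g_n)$ converges along this subsequence. The estimate \eqref{eq:tail} passes to the limit, which is therefore the partner of $u$.

\begin{step}
End of the proof.
\end{step}

Partnership is invariant under $\G$, so we have mutually inverse equivariant homeomorphisms. They preserve the gauge classes of both limits. A time shift of a pair of partners violates only the normalization of $g(0)$, and this is restored by a gauge transformation of one of them.
\end{proof}

\begin{rem}\upshape
Partners lie in the same $\G^c$-orbit. Hence the holomorphic criteria of \cite[\S1]{Wil} for an orbit to meet an unstable set, and for two critical points to be connected, hold without change for \eqref{eq:ell}.
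\end{rem}

\section{Elliptic Yang--Mills homology}\label{sec:homology}

Let $\Gamma\subseteq\G$ be an open subgroup of finite index, the main case being $\Gamma=\G$. Let $\Gamma_0$ be the subgroup which fixes the fibre over a base point. It acts freely on $\A$, and $K=\Gamma/\Gamma_0$ is a closed subgroup of $G$. For $a>0$ put
\[
\A^a=\{A\in\A\mid\YM(A)<a\},\qquad\mathcal S^a_\eps=\{u\in\T_\eps\mid\J(u(-\infty))<a\}/\Gamma_0 .
\]
Thus $\mathcal S^a_\eps$ is the union of the unstable sets of the critical points below level $a$. For a Morse--Smale flow on a closed manifold, the analogous space is the one whose homology the Morse complex computes. For a commutative ring $R$ we define \textbf{elliptic Yang--Mills homology} and its equivariant version by
\[
\mathbf{HYM}^a_*(R)=\check H_*(\mathcal S^a_1;R),\qquad\mathbf{HYM}^{a,K}_*(R)=\check H^K_*(\mathcal S^a_1;R).
\]
Here $\check H_j^K(S)=\check H_j(S\times_KE_n)$, where $E_n$ is a closed $n$-connected free $K$-manifold and $n>j+1$.

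\begin{thm}\label{thm:homology}
For all $G$, $P$, $a$ and $R$, the spaces $\mathcal S^a_\eps$ are compact and metrizable, and there are canonical isomorphisms
\begin{align*}
\mathbf{HYM}^a_*(R)&\cong H_*(\A^a/\Gamma_0;R)\cong\check H_*(\mathcal S^a_0;R),\\
\mathbf{HYM}^{a,K}_*(R)&\cong H^K_*(\A^a/\Gamma_0;R)\cong\check H^K_*(\mathcal S^a_0;R).
\end{align*}
They commute with the maps induced by increasing $a$. The same holds for the cohomology rings.
\end{thm}

\begin{proof}
By the slice theorem $\A/\Gamma_0$ is a metrizable Fr\'echet manifold, and hence an absolute neighbourhood retract \cite{Pal}. The \v{C}ech homology of a compact subset of such a space is the inverse limit of the singular homologies of its open neighbourhoods. \v{C}ech homology is also homotopy invariant and commutes with inverse limits of compact spaces. Dual statements hold for cohomology (cf.~\cite{MS}).

Let $\mathcal B^a\subseteq\A/\Gamma_0$ be the open set of points whose parabolic flow line eventually enters $\A^a$. By Theorem \ref{thm:dirichlet} it is, for either value of $\eps$, the set of points whose $\eps$-flow line has $\lim_{s\to\infty}\J<a$. Fix $\eps$ and write $\varphi_s$ for the induced semiflow on $\mathcal B^a$. Let $\mathcal Q\subseteq\mathcal B^a$ be the image of $\mathcal S^a_\eps$ under $u\mapsto A(0)$. There are only finitely many critical values below $a$, and $\G/\Gamma_0$ is compact. So $\mathcal S^a_\eps$ and $\mathcal Q$ are compact by Proposition \ref{prop:compact}. Clearly $\varphi_s(\mathcal Q)=\mathcal Q$.

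\setcounter{step}{0}
\begin{step}
The map $\mathcal S^a_\eps\to\mathcal Q$ induces isomorphisms in \v{C}ech homology and cohomology.
\end{step}

Consider the continuous map $u\mapsto([A(-n)])_{n\ge0}$ from $\mathcal S^a_\eps$ to the inverse limit of $\varphi_1\colon\mathcal Q\to\mathcal Q$. If $u$ and $u'$ have the same image, then by forward uniqueness $u'=k_n\cdot u$ on $[-n,\infty)$ with $k_n\in\Gamma_0$. Since the action is free, $k_n=k_0$. So the map is injective. Its image is dense, because it projects onto every term of the inverse system. By compactness it is a homeomorphism. In particular $\mathcal S^a_\eps$ is metrizable. The claim follows because $\varphi_1$ is homotopic to the identity of $\mathcal Q$.

\begin{step}
If $x_n\to x$ in $\mathcal B^a$ and $s_n\to\infty$, then a subsequence of $\varphi_{s_n}(x_n)$ converges to a point of $\mathcal Q$.
\end{step}

Lift $x_n$ to a convergent sequence in $\A$, with flow lines $u_n$. By continuous dependence there are $s_0$ and $a'<a$ with $\J(u_n(s_0))\le a'$ for large $n$. Modulo $\Gamma_0$, the shifts $u_n(s_n+\cdot)$ subconverge to a flow line on $\R$ with $0\le\J\le a'$.

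\begin{step}
The inclusion $\mathcal Q\subseteq\mathcal B^a$ induces an isomorphism $\check H_*(\mathcal Q)\cong H_*(\mathcal B^a)$, and likewise in cohomology.
\end{step}

For a $K$-invariant open neighbourhood $O\subseteq\mathcal B^a$ of $\mathcal Q$ put
\[
O'=\{x\in\mathcal B^a\mid\varphi_s(x)\in O\text{ for all }s\ge0\}.
\]
Then $\mathcal Q\subseteq O'\subseteq O$ and $\varphi_s(O')\subseteq O'$. The set $O'$ is open. Indeed, if $x_n\to x\in O'$ and $\varphi_{s_n}(x_n)\notin O$, then a bounded subsequence of $s_n$ contradicts continuity, and $s_n\to\infty$ contradicts Step 2. Step 2 also shows that each compact subset of $\mathcal B^a$ is mapped into $O$, and hence into $O'$, by $\varphi_s$ for all large $s$. So the semiflow deforms every map $(D^j,S^{j-1})\to(\mathcal B^a,O')$ into $O'$ through maps of pairs. Thus $O'\subseteq\mathcal B^a$ is a weak homotopy equivalence. The sets $O'$ form a neighbourhood basis of $\mathcal Q$, which proves the claim.

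\begin{step}
End of the proof.
\end{step}

The same deformation argument, applied to the heat flow, shows that $\A^a/\Gamma_0\subseteq\mathcal B^a$ is a weak homotopy equivalence. Hence the maps
\[
\mathcal S^a_\eps\longrightarrow\mathcal B^a\longleftarrow\A^a/\Gamma_0
\]
induce the first pair of isomorphisms, compatibly with products and with increasing $a$. All maps and homotopies used are $K$-equivariant. After applying $\times_KE_n$, the homeomorphism of Step 1 remains a homeomorphism onto an inverse limit. The weak equivalences remain weak equivalences, since they are then maps of fibre bundles over $E_n/K$. This gives the equivariant statements.
\end{proof}

Two consequences are worth recording.
\begin{itemize}
\item The groups depend on the metric and on $a$ only through the product $a\cdot\operatorname{vol}(\Sigma)$. Indeed, $\YM$ involves only the area form, and is divided by $\lambda$ when that form is multiplied by $\lambda$. By Moser's theorem, two area forms with the same integral are related by an isotopy, which may be taken to fix the base point and which lifts to $P$.
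\item Since $\A$ is contractible, the direct limits as $a\to\infty$ are $H_*(B\Gamma_0;R)$ and $H_*(B\Gamma;R)$. For $G=SU(2)$ and genus $\gamma$, the rational equivariant limit therefore has Poincar\'e series $(1+t^3)^{2\gamma}/\big((1-t^2)(1-t^4)\big)$, by \cite[\S2]{AB}.
\end{itemize}

\section{Relationship to the perturbed Morse complex}\label{sec:complex}

\subsection{Holonomy perturbations}

The perturbations of \cite[\S6]{JS} are gauge-invariant functions of the form
\[
h(A,\omega)=\int_{\mathbb D}f\big(z,\rho_1(z),\dots,\rho_n(z)\big)\,dz .
\]
Here $\rho_j(z)$ is the holonomy of $A+\omega\,dt$ along $\gamma_j(\cdot,z)$, for embeddings $\gamma_j\colon S^1\times\mathbb D\to\Sigma\times S^1$. A derivative of a holonomy is bounded by a constant times the product of the $L^1$ norms of the variations along the loop. H\"older's inequality therefore gives, uniformly in $u\in X$,
\begin{equation}\label{eq:hol}
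|D^kh(u)(\xi_1,\dots,\xi_k)|\le C(k,\gamma)\|f\|_{C^k}\prod_j\|\xi_j\|_{L^{p_j}},\qquad\sum_j\frac1{p_j}=1 .
\end{equation}
In particular $h$ extends to $L^2$, and $\nabla h\colon L^4\to L^2$ is of class $C^{1,1}$. We measure $h$ by
\[
|h|_2=\sup_{u\in X}\big(|h(u)|+\|\nabla h(u)\|+\|D\nabla h(u)\|_{L^2\to L^2}\big)\le C(\gamma)\|f\|_{C^2}.
\]

Let $\Crit^a$ be the set of critical points of $\J+h$ with $\J<a$. Write $d_u=(d_A,[\omega,\cdot\,])$ for the infinitesimal gauge action on $\Omega^0$. A pair $u$, or a connection $A$, is \textbf{irreducible} if $d_u$, respectively $d_A$, is injective on $\Omega^0$. Following \cite{JS}, we call $h$ \textbf{$a$-regular} if two conditions hold. First, every $u\in\Crit^a$ is irreducible and the kernel of the Hessian at $u$ is $\im d_u$. Second, along every solution of
\begin{equation}\label{eq:pert}
\dot u=-\nabla(\J+h)(u)
\end{equation}
with limits in $\Crit^a$, the gauge-fixed linearization $W^{1,2}\to L^2$ on $\R\times\Sigma$ is surjective. As in \cite{JS}, such an $h$ is taken to be independent of $\omega$ near $\Crit^a$. The complex of \cite{JS} is generated over $\Z_2$ by the gauge classes in $\Crit^a$ and graded by the Morse index of $\YM+h$. Its differential counts solutions of \eqref{eq:pert} modulo gauge and time shift.

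This count presupposes that the quotient by the gauge group is a manifold, whereas irreducibility still allows finite stabilizers. We therefore form the complex with a group $\Gamma$ as in \S\ref{sec:homology} and make the assumption explicit. For the nontrivial $SO(3)$-bundle, for instance, it holds for the identity component of $\G$ (cf.~\cite[\S9]{JS}).

\begin{thm}\label{thm:complex}
For every regular value $a>0$ of $\YM$ there is $\delta>0$ with the following properties.
\begin{itemize}
\item[(i)] If some Yang--Mills connection in $\A^a$ is reducible, then no perturbation with $|h|_2<\delta$ is $a$-regular.
\item[(ii)] Otherwise the Yang--Mills connections in $\A^a$ are exactly the flat connections. Assume that their stabilizers in $\Gamma$ act trivially on $X$, so that their $\Gamma$-classes form a closed manifold $\NN$. Let $h$ be $a$-regular with $|h|_2<\delta$. Then there is a gradient-like Morse--Smale vector field of class $C^1$ on $\NN$ whose zeros, indices and trajectories correspond to $\Crit^a/\Gamma$, its grading, and the $\Gamma$-classes of connecting solutions of \eqref{eq:pert}. Hence the complex of \cite{JS} is the reduction modulo $2$ of an integral Morse complex of $\NN$, and
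\[
HYM^a_*\cong H_*(\NN;\Z_2)\cong H_*(\A^a/\Gamma;\Z_2).
\]
\end{itemize}
\end{thm}

If $A$ is Yang--Mills, then $*F_A$ is parallel. So (i) applies as soon as there is a nonflat Yang--Mills connection below level $a$. For $G=SU(2)$ it applies at every regular level, because of the trivial connection.

In case (ii) the unperturbed flows have only constant flow lines below level $a$. Thus $\NN=\mathcal S^a_\eps/K$, and $HYM^a_*\cong\mathbf{HYM}^{a,K}_*(\Z_2)$ when the stabilizers are trivial. For the same reason the parabolic Morse--Bott complex, formed with $\Gamma$, is a Morse complex of $\NN$. So (ii) gives the isomorphism conjectured in \cite[\S8]{JS}, together with independence of the metric and of the small perturbation.

\subsection{Reducible critical points}

\begin{proof}[Proof of Theorem \ref{thm:complex} (i)]
Let $A_0\in\A^a$ be reducible and choose $\delta<1$ with $\YM(A_0)+2\delta<a$. For a connection $A$ of class $W^{1,2}$ put
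\[
\mathcal E(A)=\max_{\omega\in L^2}(\J+h)(A,\omega).
\]
The function being maximized is uniformly concave. Its maximizer $\omega(A)$ is the fixed point of the contraction $\omega\mapsto*F_A+\nabla_\omega h(A,\omega)$, and so depends continuously on $A$. It follows that $\mathcal E$ is of class $C^1$, with $d\mathcal E(A)=\partial_A(\J+h)(A,\omega(A))$. Moreover $\mathcal E$ is gauge invariant and $|\mathcal E-\YM|\le\delta$. As a supremum of weakly sequentially continuous functions, it is weakly sequentially lower semicontinuous on $W^{1,2}$.

Reducibility is preserved under weak $W^{1,2}$ limits, because parallel sections of unit length are then bounded in $W^{1,4}$. By Uhlenbeck's weak compactness theorem \cite[Theorem A]{Weh}, $\mathcal E$ attains its infimum over the reducible connections at some $A_*$.

A nonzero parallel section of $A_*$ generates a torus in its stabilizer, and every connection fixed by this torus is reducible. So $d\mathcal E(A_*)$ vanishes on all invariant variations. Being itself invariant, it vanishes identically by averaging. Hence $u_*=(A_*,\omega(A_*))$ is a critical point of $\J+h$ which is fixed by the torus. It satisfies $\J(u_*)\le\mathcal E(A_0)+\delta<a$. Since $\nabla h$ preserves Sobolev regularity \cite[Proposition D.1]{SW}, bootstrapping in Coulomb gauge shows that $u_*$ is gauge equivalent to a smooth pair. Thus $\Crit^a$ contains a reducible point.
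\end{proof}

\subsection{Reduction to the flat connections}

\begin{proof}[Proof of Theorem \ref{thm:complex} (ii)]
We write $o(1)$ for quantities which tend to zero with $\delta$, uniformly in $h$ and in the solution considered.

\setcounter{step}{0}
\begin{step}
Modulo gauge, the points of $\Crit^a$ and all points on solutions of \eqref{eq:pert} connecting them lie within $W^{1,2}$ distance $o(1)$ of a pair $(B,0)$ with $B$ flat.
\end{step}

Let $u_n\in\Crit^a$ belong to perturbations with $|h_n|_2\to0$. Then $\|\nabla\J(u_n)\|\to0$, and $\YM(A_n)\le a+o(1)$ by \eqref{eq:J}. After gauge transformations, a subsequence converges weakly in $W^{1,2}$ to a critical point of $\J$ with $\YM\le a$, which must be flat. So $\omega_n\to0$ in $L^2$, and hence $F_{A_n}\to0$ in $L^2$. Thus $\J+h=o(1)$ on $\Crit^a$.

Along a connecting solution $u$ we therefore have $\J=o(1)$ and $\int_\R\|\dot u\|^2=o(1)$. Let $W=[s_0-2,s_0+2]\times\Sigma$. By \eqref{eq:pert} and \eqref{eq:J}, the fields $d_A\omega$, $\omega-*F_A$, $F_A$ and $\omega$ are $o(1)$ in $L^2(W)$. The inequalities of Kato and Sobolev give $\|\omega\|_{L^4(W)}=o(1)$.

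Put $\beta=-*\dot A+\dot\omega\,ds$. Gauge invariance of $\J+h$ implies $d_u^*\dot u=0$, so $|d_A^*\dot A|=|[\omega,\dot\omega]|$. Together with the $s$-derivative of \eqref{eq:pert} this yields
\[
|\mathbf d\beta|+|\mathbf d^*\beta|\le C(1+|\omega|)|\beta|+C|D\nabla h(u)\dot u| ,
\]
with $\mathbf d$ as in the proof of Proposition \ref{prop:length}. Let $\chi(s)$ be a cutoff function supported in $W$ and equal to $1$ for $|s-s_0|\le1$. By the Weitzenb\"ock formula, with all norms taken over $W$,
\[
\|\nabla(\chi\beta)\|_{L^2}^2\le C\|\beta\|_{L^2}^2+C\big(\|F_A\|_{L^2}+\|\dot A\|_{L^2}+\|\omega\|_{L^4}^2\big)\|\chi\beta\|_{L^4}^2 .
\]
The last term can be absorbed. Hence $\chi\beta$ and its $s$-derivative are $o(1)$ in $L^2$, so $\|\dot u(s_0)\|=o(1)$. Using \eqref{eq:pert} and \eqref{eq:J} again, we find $\|F_A\|+\|\omega\|+\|d_A\omega\|=o(1)$ at $s_0$. The claim now follows from Uhlenbeck compactness and the elliptic estimate in Coulomb gauge.

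\begin{step}
Near $\NN$, equation \eqref{eq:pert} modulo gauge is a system of the type considered in Lemma \ref{lem:slow}.
\end{step}

Let $x\mapsto B(x)$ be a local smooth choice of representatives over $\NN$, and put $\mathcal V_x=\im(*d_B)\oplus\Omega^0$, completed in $L^2$. By Hodge theory
\begin{equation}\label{eq:hodge}
L^2(\Omega^1\oplus\Omega^0)=\im DB(x)\oplus\im d_B\oplus\mathcal V_x .
\end{equation}
The spaces $\mathcal V_x$ form a bundle $\mathcal V\to\NN$. By the slice theorem, $(x,y)\mapsto u=(B(x),0)+y$ identifies a $W^{1,2}$ neighbourhood of the zero section with a neighbourhood of $\NN$ in the $W^{1,2}$ completion of $X/\Gamma$. The Hessian of $\J$ at $(B,0)$ restricts to the operator
\[
M_x(\alpha,v)=(-*d_Bv,\;*d_B\alpha-v)
\]
on $\mathcal V_x$. It is self-adjoint with domain $W^{1,2}$, and invertible since $B$ is irreducible.

Finitely many local choices of $B$ and a partition of unity $\sum\chi_j^2=1$ embed $\mathcal V$ isometrically in a trivial bundle $\NN\times L^2(\Sigma,\mathbf E)$, by $y\mapsto(\chi_j(x)y_j)_j$. The orthogonal projections $\Pi_x$ onto $\mathcal V_x$ form a smooth family of pseudodifferential operators of order zero.

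A path $(x,y)$ represents a solution of \eqref{eq:pert} if and only if $\dot u-d_u\Psi=-\nabla(\J+h)(u)$ for some $\Psi(s)\in\Omega^0$. This equation reads
\[
(DB\,\dot x-d_B\Psi,0)+(\Pi_x\dot y+M_xy)+\{y,(\dot x,\Psi)\}=\{y,y\}-\nabla h(u).
\]
The braces denote bilinear terms which depend smoothly on $x$ and are bounded into $L^2$ for $y\in L^4$ and $\Psi\in W^{1,2}$. If $\|y\|_{L^4}\le\rho$ and $\rho$ is small, then \eqref{eq:hodge} allows us to solve for $\dot x$, $\Psi$ and $\Pi_x\dot y+M_xy$. Since $(1-\Pi_x)\dot y=(D\Pi\,\dot x)y$, we obtain
\begin{equation}\label{eq:reduced}
\dot x=\pp(x,y),\qquad\dot y+M_xy=\qq(x,y).
\end{equation}
By \eqref{eq:hol}, the maps $\pp$, $\qq$ and $\Psi$ are of class $C^{1,1}$ in $(x,y)\in\NN\times L^4$. If $\delta\le\rho^2$, then $(\pp,\qq)$ is bounded by $C\rho^2$ and its derivative by $C\rho$.

We extend $\pp$ and $\qq$ to the trivial bundle by composing with $\Pi_x$. We extend $M_x$ by $(1-\Pi_x)S(1-\Pi_x)$, where $S=(1+\nabla^*\nabla)^{1/2}$ for a fixed connection on $\mathbf E$. The commutator $[S,\Pi_x]$ is bounded on $L^2$, so the extension is self-adjoint on $W^{1,2}$ and invertible. For a solution of the extended system, $y^\perp=(1-\Pi_x)y$ satisfies
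\[
\dot y^\perp+M_xy^\perp=-(D\Pi\,\dot x)y^\perp .
\]
For small $\rho$, estimate \eqref{eq:linear} forces $y^\perp=0$ if the solution is defined on $\R$. So the extension creates no new solutions on $\R$.

\begin{step}
The solutions of \eqref{eq:pert} with limits in $\Crit^a$ correspond, modulo $\Gamma$, to the trajectories of a gradient-like $C^1$ vector field $V$ on $\NN$.
\end{step}

Choose first $\rho$ and then $\delta$ small. Let $\Phi$ and $V$ be given by Lemma \ref{lem:slow} with $\eta=C\rho$. The graph of $\Phi$ lies in the $W^{1,2}$ neighbourhood of Step 2. By Step 1 every solution in question is of the form $(x,\Phi(x))$ with $\dot x=V(x)$.

Conversely, a trajectory of $V$ gives a solution $(u,\Psi)$ of class $W^{1,2}_{\rm loc}$ on $\R\times\Sigma$ along which $\J$ is small. By elliptic regularity in Coulomb gauge (cf.~\cite[\S4]{JS}) it is gauge equivalent to a smooth solution of \eqref{eq:pert}. This has finite energy, and so converges exponentially to points of $\Crit^a$ \cite[\S5]{JS}. If $u_p$ denotes the solution through $p\in\NN$, then $p\mapsto\int_0^1(\J+h)(u_p(s))\,ds$ is a $C^1$ function whose derivative along $V$ is negative wherever $V\ne0$.

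\begin{step}
Every zero $p$ of $V$ is hyperbolic, and its index is the Morse index of $\YM+h$.
\end{step}

Let $u=(A,\omega)$ be the corresponding critical point and $\HH$ the Hessian of $\J+h$ at $u$. Represent the tangent space of the graph of $\Phi$ by a subspace $U\subseteq W^{1,2}\cap\ker d_u^*$. By Lemma \ref{lem:slow} it is invariant under the linearized equation $\dot\xi=-\HH\xi$, and $-\HH|_U$ is conjugate to $DV(p)$. So the eigenvalues of $\HH|_U$ are real and $O(\rho)$. They are nonzero by $a$-regularity. Write $U=U_-\oplus U_+$ according to their signs. The index of $p$ is $\dim U_-$.

Let $Q$ be the Hessian form of $\YM+h$ at $A$. For $\xi=(\alpha,v)$ the second component of $\HH\xi$ is $*d_A\alpha-v$, and expanding both sides gives
\[
Q(\alpha,\alpha)=\langle\HH\xi,\xi\rangle+\|{*d_A\alpha}-v\|^2,\qquad Q(\alpha,z)=\langle\HH\xi,(z,*d_Az)\rangle .
\]
On $U_\pm$ we have $\|\HH\xi\|^2\le C\rho\,|\langle\HH\xi,\xi\rangle|$. So $Q(\alpha,\alpha)<0$ for $0\ne\xi\in U_-$, and the index of $Q$ is at least $\dim U_-$.

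Since $u$ is close to $(B,0)$, we have $Q(z,z)\ge c\|z\|^2_{W^{1,2}}$ for $z\in\im(*d_B)$, and $\im(*d_B)\oplus\im d_A$ has codimension $\dim\NN$ in $W^{1,2}$. For such $z$ and $\xi\in U_+$,
\[
Q(\alpha+z,\alpha+z)\ge\langle\HH\xi,\xi\rangle-C\|\HH\xi\|\|z\|_{W^{1,2}}+c\|z\|_{W^{1,2}}^2 .
\]
For small $\rho$ this is positive unless $\xi=0$ and $z=0$. As $\im d_A$ lies in the kernel of $Q$, the form $Q$ is nonnegative on a subspace of codimension $\dim\NN-\dim U_+=\dim U_-$. The two indices therefore agree.

\begin{step}
The vector field $V$ is Morse--Smale.
\end{step}

Let $\mathcal D$ be the linearization of \eqref{eq:reduced} on $\mathcal V$ along the trajectory through $p$. The system \eqref{eq:reduced} is the image of \eqref{eq:pert} under the quotient map to $X/\Gamma$. Along the trajectory, the differential of this map is bounded on $W^{1,2}(\R\times\Sigma)$, is surjective on $L^2$, and annihilates the gauge directions. Thus $a$-regularity implies that $\mathcal D\colon W^{1,2}\to L^2$ is surjective.

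Given $\hat p\in T_p\NN$, let $\zeta$ be the slowly growing solution of $\mathcal D\zeta=0$ determined by $\hat p$, as in Lemma \ref{lem:slow}. Let $\chi(s)$ be a smooth function equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Choose $\xi\in W^{1,2}$ with $\mathcal D\xi=\dot\chi\zeta$. Then
\[
\zeta_-=\chi\zeta-\xi,\qquad\zeta_+=(1-\chi)\zeta+\xi
\]
are slowly growing solutions, and $\zeta_\pm$ decays at $\pm\infty$. By Lemma \ref{lem:slow} their $T\NN$-components solve the linearization of $\dot x=V(x)$. So these components are tangent to the unstable and the stable manifold through $p$, respectively. At $s=0$ their sum is $\hat p$, which proves transversality.

\begin{step}
End of the proof.
\end{step}

The Morse complex of a gradient-like Morse--Smale vector field of class $C^1$ on a closed manifold computes its singular homology \cite[\S2]{AM}. Finally, $0$ is the only possible critical value below $a$. So by \eqref{eq:length} the heat flow converges locally uniformly on $\A^a$. It therefore defines an equivariant deformation retraction onto the flat connections (cf.~\cite{Rade}), and $\A^a/\Gamma\simeq\NN$.
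\end{proof}

\appendix

\section{Differential inequalities for intertwiners}\label{app:ineq}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Let $E_j$ denote $E$ equipped with $u_j$. The bundle $\operatorname{Hom}(E_1,E_2)\oplus\operatorname{Hom}(E_2,E_1)$ carries an induced path $(A,\omega)$, and the operator norm of $R_\eps(A,\omega)$ is at most $m$. Condition \eqref{eq:intertwiner} says that $\bar\partial_A\sigma=0$ and $\dot\sigma=-i\omega\sigma$. Since $i\omega$ is Hermitian,
\[
\tfrac12\partial_s|\sigma|^2=-\langle i\omega\sigma,\sigma\rangle,\qquad\tfrac12\partial_s^2|\sigma|^2=-\langle i\dot\omega\sigma,\sigma\rangle+2|\dot\sigma|^2 .
\]
A holomorphic section satisfies $\nabla^*\nabla\sigma=i{*F_A}\sigma$, so $\frac12\Delta_\Sigma|\sigma|^2=\langle i{*F_A}\sigma,\sigma\rangle-|\nabla\sigma|^2$. Adding these identities gives
\[
\tfrac12L_\eps|\sigma|^2=\langle iR_\eps(A,\omega)\sigma,\sigma\rangle-2\eps|\dot\sigma|^2-|\nabla\sigma|^2,
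\]
which implies (i).

Put $f=|\sigma|^2$. Then $\dot f^2\le4f|\dot\sigma|^2$. Since $\sigma$ is holomorphic, $|df|^2=2|\partial f|^2\le2f|\nabla\sigma|^2$. Hence $\lambda=\frac12\log(f/2N)$ satisfies
\[
L_\eps\lambda=\frac{L_\eps f}{2f}+\frac{\eps\dot f^2+|df|^2}{2f^2}\le m .
\]
For $\delta>0$ the function $\lambda-b-\delta e^{s/2}$ is thus a strict subsolution of $L_\eps$, and has no interior maximum. If $I=[s_0,\infty)$, it tends to $-\infty$, because $|\dot\lambda|\le\|\omega_1\|_\infty+\|\omega_2\|_\infty$. So its maximum is attained over $\partial I$, where it is negative. Letting $\delta\to0$ proves (ii).
\end{proof}

\section{An invariant manifold lemma}\label{app:slow}

Let $\NN\subseteq\R^n$ be a closed manifold, and let $W^{1,2}\subseteq L^4\subseteq L^2$ be spaces of sections of a Euclidean vector bundle over $\Sigma$. Let $M_x\colon W^{1,2}\to L^2$, $x\in\NN$, be a smooth family of invertible self-adjoint operators. For paths on $\R$ and $\mu\ge0$ put
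\begin{gather*}
|x|_\mu=\sup_se^{-\mu|s|}|x(s)|,\qquad|y|_\mu=\sup_se^{-\mu|s|}\|y(s)\|_{L^4},\\
\|y\|_{k,\mu}=\sup_{j\in\Z}e^{-\mu|j|}\|y\|_{W^{k,2}([j,j+1]\times\Sigma)} .
\end{gather*}
By the trace theorem and the embedding $W^{1/2,2}(\Sigma)\subseteq L^4$, a path with $\|y\|_{1,\mu}<\infty$ is continuous in $L^4$, and $|y|_\mu\le C\|y\|_{1,\mu}$. The proof below is the Lyapunov--Perron method.

\begin{lem}\label{lem:slow}
There are $\nu,\eta_0,C>0$ with the following property. Let $\rho\le1$ and $\eta\le\eta_0$. Let $(\pp,\qq)(x,y)\in T_x\NN\times L^2$ be of class $C^{1,1}$ on $\NN\times\{\|y\|_{L^4}\le\rho\}$, bounded by $\eta\rho$, and with derivative bounded by $\eta$. Then there is a $C^1$ map $\Phi\colon\NN\to L^4$ with $\|\Phi\|_{W^{1,2}}+\|D\Phi\|_{L^4}\le C\eta$ such that, with $V(x)=\pp(x,\Phi(x))$, the following holds.
\begin{itemize}
\item[(i)] The solutions of \eqref{eq:reduced} on $\R$ with $y\in W^{1,2}_{\rm loc}$ and $\|y(s)\|_{L^4}\le\rho$ are exactly the paths $z_p=(x_p,\Phi(x_p))$, where $\dot x_p=V(x_p)$ and $x_p(0)=p\in\NN$.
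\item[(ii)] The map $p\mapsto z_p$ is of class $C^1$ into $W^{1,2}_{\rm loc}$. Its directional derivatives at $p$ are exactly the solutions $(\hat x,\hat y)$ of the linearized system along $z_p$ which are \textbf{slowly growing}, that is, which satisfy $|\hat x|_\nu+\|\hat y\|_{1,\nu}<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x$ be a path in $\NN$ with $|\dot x|\le\eta_0$. For $y\in W^{1,2}(\R\times\Sigma)$ and small $\eta_0$,
\[
\int_\R\|\dot y\pm M_xy\|^2=\int_\R\Big(\|\dot y\|^2+\|M_xy\|^2\mp\langle(DM\,\dot x)y,y\rangle\Big)\ge c\|y\|^2_{W^{1,2}(\R\times\Sigma)} .
\]
Weak $L^2$ solutions of the adjoint equation lie in $W^{1,2}$, as one sees by mollifying in $s$. So $\partial_s+M_x\colon W^{1,2}\to L^2$ is invertible, uniformly in $x$. Conjugation by $e^{-4\nu|s-j|}$ adds an operator of norm $4\nu$, so for small $\nu$ the same holds with each of these weights. Summing over unit intervals, we find for $0\le\mu\le2\nu$ that $\partial_s+M_x$ is a bijection between the spaces defined by $\|\cdot\|_{1,\mu}$ and $\|\cdot\|_{0,\mu}$, with
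\begin{equation}\label{eq:linear}
\|y\|_{1,\mu}\le C\|\dot y+M_xy\|_{0,\mu}.
\end{equation}

Fix $\nu$. The continuous paths $y\colon\R\to L^4$ with $|y|_0\le\rho$ form a complete metric space with respect to $|\cdot|_\nu$. Given such a path and $p\in\NN$, solve first $\dot x=\pp(x,y)$ with $x(0)=p$, and then $\dot y'+M_xy'=\qq(x,y)$. By \eqref{eq:linear}, $\|y'\|_{1,0}\le C\eta\rho$. For two sets of data, integration of the first equation and \eqref{eq:linear} give
\begin{align*}
|x_1-x_2|_\nu&\le|p_1-p_2|+C\eta\nu^{-1}\big(|x_1-x_2|_\nu+|y_1-y_2|_\nu\big),\\
\|y_1'-y_2'\|_{1,\nu}&\le C\eta\big(|x_1-x_2|_\nu+|y_1-y_2|_\nu\big).
\end{align*}
In the second line, the term $(M_{x_1}-M_{x_2})y_2'$ is controlled by the bound for $\|y_2'\|_{1,0}$. After decreasing $\eta_0$, the map $y\mapsto y'$ is a contraction. Its fixed point gives a solution $z_p=(x_p,y_p)$ with
\begin{equation}\label{eq:lipschitz}
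|x_p-x_{p'}|_\nu\le C|p-p'|,\qquad\|y_p-y_{p'}\|_{1,\nu}\le C\eta|p-p'| .
\end{equation}
Any solution as in (i) has $\|y\|_{1,0}<\infty$, by \eqref{eq:linear} applied to cutoffs of $y$. So it is such a fixed point. Put $\Phi(p)=y_p(0)$. Invariance under time shifts gives $y_p=\Phi(x_p)$, which proves (i).

Extend $\pp$, $\qq$ and $M$ to a neighbourhood of $\NN$ by nearest point projection. The same estimates show that the linearized system along $z_p$, with prescribed $\hat x(0)$ and prescribed inhomogeneous terms, is uniquely solvable for each of the weights $\nu$ and $2\nu$, with uniform bounds. By \eqref{eq:lipschitz} and Taylor's formula, $z_{p'}-z_p$ solves this system up to an error $O(|p'-p|^2)$ in the weight $2\nu$. Hence $p\mapsto z_p$ has a first order expansion with uniformly quadratic remainder in the weight $2\nu$, whose linear term is the slowly growing solution. This proves (ii), and shows that $\Phi$ is of class $C^1$ with $\|D\Phi\|_{L^4}\le C\eta$. Finally $M_p\Phi(p)=\qq(p,\Phi(p))-D\Phi(p)V(p)$, which bounds $\Phi(p)$ in $W^{1,2}$.
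\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo and P.~Majer, \emph{Lectures on the Morse complex for infinite-dimensional manifolds}, in: Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006, 1--74.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of Compact Lie Groups}, Springer, 1985.

\bibitem{CH} B.~Charbonneau and J.~Hurtubise, \emph{Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface}, Int. Math. Res. Not. (2011), 175--216.

\bibitem{Das} G.~Daskalopoulos, \emph{The topology of the space of stable bundles on a compact Riemann surface}, J. Differential Geom. 36 (1992), 699--746.

\bibitem{Don85} S.~K.~Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

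\bibitem{Don92} S.~K.~Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{Fen} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem{Flo} A.~Floer, \emph{Cuplength estimates on Lagrangian intersections}, Comm. Pure Appl. Math. 42 (1989), 335--356.

\bibitem{Hof} H.~Hofer, \emph{Lusternik--Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.

\bibitem{JS} R.~Janner and J.~Swoboda, \emph{Elliptic Yang--Mills flow theory}, Math. Nachr. 288 (2015), 935--967. Section numbers refer to arXiv:1303.1401.

\bibitem{Jar} S.~Jarvis, \emph{A rational map for Euclidean monopoles via radial scattering}, J. Reine Angew. Math. 524 (2000), 17--41.

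\bibitem{KR} L.~Kapitanski and I.~Rodnianski, \emph{Shape and Morse theory of attractors}, Comm. Pure Appl. Math. 53 (2000), 218--242.

\bibitem{MS} S.~Marde\v{s}i\'c and J.~Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{MiS} A.~Mielke and U.~Stefanelli, \emph{Weighted energy-dissipation functionals for gradient flows}, ESAIM Control Optim. Calc. Var. 17 (2011), 52--85.

\bibitem{Pal} R.~S.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem{Poz} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999, 119--181.

\bibitem{Rade} J.~R\r{a}de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. 431 (1992), 123--163.

\bibitem{SW} D.~Salamon and K.~Wehrheim, \emph{Instanton Floer homology with Lagrangian boundary conditions}, Geom. Topol. 12 (2008), 747--918.

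\bibitem{Swo} J.~Swoboda, \emph{Morse homology for the Yang--Mills gradient flow}, J. Math. Pures Appl. 98 (2012), 160--210.

\bibitem{Tra} S.~Trautwein, \emph{A survey of the GIT picture for the Yang--Mills equation over Riemann surfaces}, arXiv:1511.08122.

\bibitem{Weh} K.~Wehrheim, \emph{Uhlenbeck Compactness}, European Mathematical Society, 2004.

\bibitem{Wei} B.~Weinkove, \emph{Singularity formation in the Yang--Mills flow}, Calc. Var. Partial Differential Equations 19 (2004), 211--220.

\bibitem{Wil} G.~Wilkin, \emph{The reverse Yang--Mills--Higgs flow in a neighbourhood of a critical point}, arXiv:1605.05970.

\end{thebibliography}

\end{document}
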